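# Θ-positive representations into PO(p,q) dominate Hitchin representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the length spectrum of every Θ-positive representation of a closed surface group into $\mathrm{PO}(p,q)$ is bounded below by that of a Hitchin representation into $\mathrm{SO}(p,p-1)$. Unless the representation preserves a subspace of signature $(p,p-1)$, the bound holds with a uniform factor greater than one. This extends a theorem of Collier, Tholozan and Toulisse from $p=2$ to all $p$. The Hitchin representation is obtained by replacing Lorentzian angles, of the kind used in polygonal cluster algebras, with their norms.

## 1. Introduction

### 1.1. Motivation from Teichmüller theory

Let $\Gamma$ be the fundamental group of a closed oriented surface $S$ of genus at least two. For a representation $\rho$ of $\Gamma$ into a projective orthogonal group, let $L_\rho(\gamma)$ be the logarithm of the spectral radius of $\rho(\gamma)$. We say that $\rho$ **dominates** $\sigma$ if $L_\rho\ge L_\sigma$.

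Collier, Tholozan and Toulisse [CTT] proved that a maximal representation into $\mathrm{SO}_0(2,q)$ either preserves a copy of $\mathbb R^{2,1}$ or satisfies $L_\rho\ge\lambda L_j$ for some Fuchsian $j$ and some $\lambda>1$. Mazzoli and Viaggi [MV] gave a second proof using pleated surfaces.

For Hitchin representations one uses the Hilbert length $\frac12\log|\lambda_1/\lambda_n|$, which equals $L_\rho$ in orthogonal groups. Tholozan [Th] proved that those into $\mathrm{PSL}_3(\mathbb R)$ dominate Fuchsian representations. He also recorded Labourie's observation that this fails in higher dimension, already in $\mathrm{SO}(p,p-1)$. Gupta [Gu] recently proved the corrected conjecture of Lee–Zhang and Tholozan: a Hitchin representation into $\mathrm{PSL}_n(\mathbb R)$ dominates a symplectic or orthogonal one.

The Θ-positive representations into $\mathrm{PO}(p,q)$ form a third family of higher Teichmüller spaces [GW, GLW, BP]. Mazzoli and Viaggi name it as a case where a construction like theirs might be possible. To our knowledge, domination has remained open there for $p\ge3$. By Labourie's observation, the representations to compare with are the Hitchin representations into $\mathrm{SO}(p,p-1)$.

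### 1.2. Main results

Throughout, $2\le p\le q$ and $\rho\colon\Gamma\to\mathrm{PO}(p,q)$ is Θ-positive. We say that $\rho$ lies in the **Hitchin locus** if it preserves a subspace of signature $(p,p-1)$.

**Theorem (6.3).** *For every essential simple closed curve $c$ there is a Hitchin representation $\rho^0\colon\Gamma\to\mathrm{SO}(p,p-1)$ with $L_\rho\ge L_{\rho^0}$ and $L_\rho(c)=L_{\rho^0}(c)$. If $\rho$ is not in the Hitchin locus, the inequality is strict for every curve crossing $c$.*

**Theorem (6.5).** *If $\rho$ is not in the Hitchin locus, then $L_\rho\ge\lambda L_\sigma$ for some Hitchin representation $\sigma\colon\Gamma\to\mathrm{SO}(p,p-1)$ and some $\lambda>1$.*

The idea comes from the polygonal cluster algebras of Greenberg, Kaufman, Niemeyer and Wienhard [GKNW]. There the noncommutative data of a positive point are *angles* in a Lorentzian cone. Mutation adds angles, and moving an angle to another corner changes its norm only by a monomial.

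We attach $p-1$ such angles to a positive triple of flags and replace each with its norm. This produces a triple for the split group, which we call the *shadow*. The main difficulty is that a single shadow must be dominated at all three corners, although the coordinates have no cyclic symmetry. We use neither the theorems nor the conjectures of [GKNW].

*Remark.* Entrywise comparison of transport matrices was used by Barman and Gupta [BG] to dominate complex representations by Hitchin representations. Our inequality goes the other way because the norm is Lorentzian. The gluing along a spiralling lamination follows Thurston and Bonahon–Dreyer [BD]. Averaging over several laminations to get strictness follows [MV]. That averaging step is the only place where we use [Gu].

### Structure of the paper

Section 2 treats Lorentzian angles and Section 3 recalls Θ-positivity. We construct shadows of triangles in Section 4 and of representations in Section 5. Section 6 compares lengths, and Section 7 gives consequences.

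## 2. Warm-up: Lorentzian angles

### 2.1. Review of the case $p=2$

Let $W$ be a real vector space of dimension at least two with a form of signature $(1,\dim W-1)$. Let $C$ be one of the two open cones of timelike vectors. Put $|v|=\langle v,v\rangle^{1/2}$, and fix a unit vector $e_0\in C$. For $v,w\in\overline C$,
$$\langle v,w\rangle\ge|v||w|,\qquad |v+w|\ge|v|+|w|,\qquad |v|=\inf_{n\in C,\ |n|=1}\langle n,v\rangle .\tag{1}$$
If vectors $w_k\in\overline C$ have sum in $C$ and $|\sum w_k|=\sum|w_k|$, then each $w_k$ is a multiple of the sum.

In [GKNW, §2] the exchange relation of a quadrilateral expresses one angle as a positive combination of two others. At a positive point, (1) turns this into
$$|x_{13}||x_{24}|\ge|x_{12}||x_{34}|+|x_{14}||x_{23}|.$$
The new variable is therefore at least what the commutative exchange relation predicts from the old norms. We will need a version of this for several angles at once.

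### 2.2. Tuples of angles

Let $v=(v_1,\dots,v_r)$ be a column of timelike vectors. Let $\kappa=\kappa(v)$ be the upper triangular matrix with
$$\kappa_{jk}=\langle v_j,v_k\rangle\quad(j<k),\qquad \kappa_{kk}=\tfrac12|v_k|^2 .$$
Thus $\kappa+\kappa^T$ is the Gram matrix of $v$. Define the **dual tuples** $v'=(\kappa^{-1})^Tv$ and $v''=\kappa^{-1}v$. This is the familiar passage to a dual exceptional basis. Here it plays the role of the transition maps of [GKNW].

**Lemma 2.1.** *We have $\kappa(v')=\kappa(v'')=\kappa(v)^{-1}$ and $|v_k'|=|v_k''|=2/|v_k|$. Both $v\mapsto v'$ and $v\mapsto v''$ are involutions on the set of timelike $r$-tuples.*

*Proof.* Both dual tuples have Gram matrix $\kappa^{-1}+(\kappa^{-1})^T$. Since $\kappa^{-1}$ is upper triangular, the first two claims follow. Then $(v')'=\kappa^Tv'=v$ and $(v'')''=\kappa v''=v$. ∎

The **shadow** of $v\in C^r$ is $v^0=(|v_1|e_0,\dots,|v_r|e_0)$.

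**Lemma 2.2.** *Let $f(v,w)$ be a function on $C^r\times\overline C$ which is either constant or a real linear combination of the members of one of the families*
$$\{\kappa_{jk}\},\quad\{(\kappa^{-1})_{jk}\},\quad\{\langle v_k,w\rangle\},\quad\{\langle v_k',w\rangle\},\quad\{\langle v''_k,w\rangle\}.$$
*If $f\ge0$ everywhere, then $f(v,w)\ge f(v^0,|w|e_0)$.*

*Proof.* Let $f=\sum_{j\le k}\beta_{jk}\kappa_{jk}$. Letting all vectors except $v_k$ tend to zero gives $\beta_{kk}\ge0$. Letting $v_j,v_k$ tend to independent null vectors, and the others to zero, gives $\beta_{jk}\ge0$. Now apply (1) to each term. The third family is treated in the same way.

By Lemma 2.1, $v\mapsto v'$ maps the component $C^r$ of the set of timelike tuples bijectively onto a component $\prod\epsilon_kC$, where $\epsilon_k=\pm1$. So $v\mapsto\tilde v=(\epsilon_kv'_k)_k$ is a bijection of $C^r$. It commutes with taking shadows, because $|v_k'|$ depends only on $|v_k|$. In the variable $\tilde v$, the second and fourth families become the first and third, up to signs. The fifth is handled with $v''$. ∎

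## 3. Positive flags and frames

### 3.1. Reminder: Θ-positivity

Put $r=p-1$ and $\dim W=q-p+2$. Let
$$V=\mathbb Re_{-r}\oplus\dots\oplus\mathbb Re_{-1}\oplus W\oplus\mathbb Re_1\oplus\dots\oplus\mathbb Re_r .$$
We call the summands **blocks**. Extend the form on $W$ by $\langle e_k,e_{-k}\rangle=(-1)^k$, with all other pairings zero. It has signature $(p,q)$, and we set $G=\mathrm{PO}(V)$.

Replacing $W$ by $\mathbb Re_0$ gives a subspace $V^0$ and the split group $G^0=\mathrm{PO}(V^0)\cong\mathrm{SO}(p,p-1)$. The definitions below also apply to $V^0$.

A **flag** is a chain $F^{(1)}\subset\dots\subset F^{(r)}$ of isotropic subspaces with $\dim F^{(k)}=k$. Let $F_\pm$ be spanned successively by $e_{\pm r},\dots,e_{\pm1}$. The unipotent radical $U$ of the stabilizer of $F_+$ acts simply transitively on the flags transverse to $F_+$.

Define $X(a,v)\zeta=\langle v,\zeta\rangle a-\langle a,\zeta\rangle v$. For $v\in W$ put $u_0(v)=\exp X(e_1,v)$. For $1\le i<r$ let $u_i(t)$ send $e_i\mapsto e_i+te_{i+1}$ and $e_{-i-1}\mapsto e_{-i-1}+te_{-i}$, and fix the other blocks. Let $\omega$ be the involution with $\omega e_k=(-1)^ke_{-k}$ and $\omega|_W=\mathrm{id}$.

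Take a reduced word for the longest element of the Weyl group $B_r$, with generators $0,\dots,r-1$. The semigroup $U_{>0}$ consists of the products of the $u_i$ along this word, with parameters in $C$ for $i=0$ and positive parameters otherwise. A tuple of flags is **positive** if it is a $G$-translate of
$$(F_+,F_-,g_1F_-,g_1g_2F_-,\dots),\qquad g_i\in U_{>0}.$$
We use the following facts from [GW, GLW].

* **(P1)** $U_{>0}$ is open in $U$, independent of the word, and stable under multiplication on either side by its closure.
* **(P2)** $U_{>0}F_-$ is a connected component of the set of flags transverse to both $F_\pm$, and $\omega U_{>0}F_-=U_{>0}^{-1}F_-$.
* **(P3)** Positivity is preserved by cyclic permutation, by reversal, and by passing to subtuples.

A representation is **Θ-positive** if it has a continuous equivariant map $\xi$ from $\partial\Gamma$ to flags which sends cyclically ordered tuples to positive tuples.

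* **(P4)** In that case $\xi(\gamma^\pm)$ are the attracting and repelling flags of $\rho(\gamma)$. A representation with an equivariant positive map defined only on a dense invariant subset of $\partial\Gamma$ is Θ-positive [GLW]. For $G^0$, the Θ-positive representations are the Hitchin representations [FG, Theorem 1.15].

### 3.2. Frames

A **frame** of a transverse pair $(F,F')$ is an element $g\in G$ with $g(F_+,F_-)=(F,F')$. Flags in $gU_{>0}F_-$ are **ahead** of $g$, and flags in $gU_{>0}^{-1}F_-$ are **behind** it. By (P2), $g\omega$ is a frame of $(F',F)$ with ahead and behind exchanged.

Let $L^+$ be the group of block diagonal elements which scale each $e_k$ positively and preserve $C$. For $\ell\in L^+$, let $\ell^0\in G^0$ scale the $e_k$, $k\ne0$, in the same way and fix $e_0$. If $(F,F',F'')$ is positive, then by (P2) the frames of $(F,F')$ with $F''$ ahead form one coset $gL^+$.

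Induction using (P3) gives the usual gluing rule.

* **(P5)** Flags at the vertices of a triangulated polygon form a positive tuple provided that each triangle is positive and each diagonal has a frame with one adjacent triangle ahead and the other behind.

### 3.3. The norm map

Let $K\subset V$ be the cone of vectors $\sum t_ke_k+w$ with all $t_k\ge0$ and $w\in\overline C$. Define
$$N\Big(\sum t_ke_k+w\Big)=\sum t_ke_k+|w|e_0\ \in\ K^0:=K\cap V^0 .$$
The form $(\eta,\zeta)=\langle\eta,\omega\zeta\rangle$ makes the blocks orthogonal, and on $V^0$ it is the standard dot product. The cone $K$ is self-dual for this form. The transpose of an isometry $T$ is $T^t=\omega T^{-1}\omega$.

Elements of $U_{>0}$ and $L^+$ preserve $K$. An element of $G$ which preserves $\pm K$ is always represented by the matrix preserving $K$.

**Definition 3.1.** Let $T\in G$ preserve $K$ and let $T^0\in G^0$ preserve $K^0$. We write $T\succeq T^0$ if
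$$(\eta,T\zeta)\ge(N\eta,T^0N\zeta)\qquad\text{for all }\eta,\zeta\in K.$$

By additivity, it suffices to check this when $\eta$ and $\zeta$ each lie in one block. By (1), it is equivalent to the coordinatewise inequality $N(T\zeta)\ge T^0N\zeta$ for all $\zeta\in K$.

**Lemma 3.2.**

1. *The relation $\succeq$ is preserved by products, transposes and limits, and $\ell\succeq\ell^0$ for $\ell\in L^+$.*
2. *If $T\succeq T^0$ and both fix $F_+$, then their diagonal entries at each $e_k$, $k\neq0$, agree.*
3. *If $u\in U_{>0}$, then $ue_{-r}$ lies in the interior of $K$.*

*Proof.* Part 1 is immediate from the two forms of the definition. For part 2, the diagonal entries at $e_k$ and $e_{-k}$ are reciprocal in both matrices, so the two inequalities are equalities. For part 3, use a reduced word ending in $(r-1,\dots,1,0,1,\dots,r-1)$. These last letters send $e_{-r}$ into the interior of $K$, and the other letters preserve the interior. ∎

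## 4. Shadows of triangles

Let $(F_1,F_2,F_3)$ be a positive triple, with indices taken modulo 3. An **inward frame** $g_i$ is a frame of $(F_i,F_{i+1})$ with $F_{i+2}$ ahead. The **transport** entering through side $i$ and leaving through side $j\ne i$ is
$$T_{ij}=g_i^{-1}g_j\omega .$$
If $F_3=g_1uF_-$ with $u\in U_{>0}$, then $g_1u\omega$ is an inward frame of the third side. Hence $T_{13}\in U_{>0}L^+$. By (P3) the same holds for $T_{21}$ and $T_{32}$. Since $T_{ji}=T_{ij}^t$, all six transports preserve $K$.

**Theorem 4.1.** *There is a positive triple of flags in $V^0$, with inward frames $g_i^0$, whose transports satisfy $T_{ij}\succeq T^0_{ij}$ for all $i\ne j$.*

*Proof.* Replacing $g_i$ by $g_i\ell$ and $g_i^0$ by $g_i^0\ell^0$ preserves the conclusion. So we may choose the frames freely, and assume that the triple is $(F_+,F_-,uF_-)$ with $u\in U_{>0}$. Write $\Lambda_i=F_i^{(r)}$.

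*Step 1: Coordinates.* Factor $u$ along the reduced word
$$(0)(1,0)(2,1,0)\cdots(r-1,\dots,1,0)$$
followed by a reduced word for the longest element in the letters $1,\dots,r-1$. The letter $0$ occurs $r$ times, with parameters $v=(v_1,\dots,v_r)\in C^r$.

We fix all the other parameters and let $v$ vary in $C^r$. The triple stays positive. "Constant" will mean independent of $v$.

Moving the letters $i\ne0$ to the right gives
$$u=nA,\qquad n=\exp X(a_1,v_1)\cdots\exp X(a_r,v_r).$$
Here $A$ is constant, preserves $\Lambda_1$ and $\Lambda_2$, and is trivial on $W$. The vector $a_k$ is the image of $e_1$ under the product of the nonzero letters preceding the $k$-th letter $0$. It is constant, and the shape of the word gives
$$\mathrm{span}(a_1,\dots,a_k)=\mathrm{span}(e_1,\dots,e_k).$$

Let $a_k^*\in\Lambda_2$ satisfy $\langle a_j,a_k^*\rangle=-\delta_{jk}$. Then $F_2^{(k)}=\mathrm{span}(a^*_{r-k+1},\dots,a_r^*)$. The element $n$ fixes $\Lambda_1$ pointwise, and for $w\in W$,
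$$m_k:=na_k^*=a_k^*+v_k+\sum_{j\le k}\kappa_{jk}a_j,\qquad nw=w+\sum_j\langle v_j,w\rangle a_j .$$
The $m_k$ form a basis of $\Lambda_3$. Put
$$m_j^*=\sum_i(\kappa^{-1})_{ji}a_i^*\in\Lambda_2,\qquad \varphi(w)=w+\sum_j\langle v_j,w\rangle m_j^* .$$
The pairings among these vectors are
$$\langle a_j,a_k^*\rangle=\langle a_j,m_k\rangle=\langle m_j^*,m_k\rangle=-\delta_{jk},\qquad
\langle a_j^*,m_k\rangle=-\kappa_{jk},\qquad \langle m_j^*,a_k\rangle=-(\kappa^{-1})_{jk},\tag{2}$$
$$\langle m_k,w\rangle=-\langle a_k^*,nw\rangle=\langle v_k,w\rangle,\qquad
\langle a_k,\varphi w\rangle=-\langle v_k',w\rangle,\qquad\langle m_k^*,nw\rangle=-\langle v_k'',w\rangle.\tag{3}$$
All other pairings of one of $a_k,a_k^*,m_k,m_k^*$ with a vector in this list vanish. In particular $\varphi$ is an isometry from $W$ onto $(\Lambda_2+\Lambda_3)^\perp$.

*Step 2: Frames.* We choose inward frames $g_i(v)$, continuous in $v$, with two properties:

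* each $g_ie_k$, $k\ne0$, is a constant linear combination of just one of the four bases $(a_j)$, $(a_j^*)$, $(m_j)$, $(m_j^*)$;
* $g_i|_W$ is one of the maps $\pm\mathrm{id}$, $\pm n$, $\pm\varphi$.

The frames $g_1=1$ and $g_3=nA\omega$ have these properties.

For $g_2$, note that $\kappa$ is triangular, so (2) gives
$$\Lambda_3\cap(F_2^{(k-1)})^\perp=\mathrm{span}(m_1,\dots,m_{r-k+1}).$$
Also $F_3^{(k)}=nAF_-^{(k)}$ is spanned by constant combinations of the $m_j$. So the line $F_3^{(k)}\cap(F_2^{(k-1)})^\perp$ is spanned by a constant combination of the $m_j$. These $r$ vectors form a basis of $\Lambda_3$. The dual basis of $\Lambda_2$ consists of constant combinations of the $m_j^*$.

Together with $\varphi$, these two bases define a frame of $(F_2,F_3)$. Changing signs on some blocks makes it inward. Since $U_{>0}$ is open and $C^r$ is connected, the same signs work for every $v$.

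At the shadow $v^0$, the frames $g_i(v^0)$ preserve $V^0$. Their restrictions $g_i^0$ are inward frames of a positive triple in $V^0$. This is the triple we want.

*Step 3: Comparison.* Let $\eta,\zeta\in K$ each lie in one block. Then
$$0\le(\eta,T_{ij}\zeta)=\pm\langle g_i(v)\omega\eta,\ g_j(v)\omega\zeta\rangle ,$$
with a sign independent of $v$.

Suppose that at most one of $\eta,\zeta$ lies in $W$. By Step 2, (2) and (3), this function has one of the forms in Lemma 2.2. It is nonnegative for all $v\in C^r$. So it is at least its value at the shadow, which is $(N\eta,T_{ij}^0N\zeta)$.

Suppose that both lie in $W$. The transport is block triangular and preserves $K$, so its $W$-block is an isometry preserving $C$. By (1), $(\eta,T_{ij}\zeta)\ge|\eta||\zeta|$. The corresponding entry of $T^0_{ij}$ is $1$. ∎

## 5. Shadows of representations

### 5.1. The lamination

Fix a hyperbolic metric on $S$ and an oriented simple closed geodesic $c$. Cut $S$ along $c$, take an ideal triangulation of the interior of the result, and spin all its arcs around $c$ in the direction of $c$. Lift the resulting maximal lamination to $\mathbb H^2$.

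We call the lifts of $c$ **axes**, and the components of their complement **pieces**. The pieces form a tree. Each piece is tiled by ideal triangles, which also form a tree. The vertices of the triangles are the forward endpoints of the axes.

Consider an axis with forward endpoint $x$ and backward endpoint $x'$. On each side of it, the triangles with vertex $x$ form a **fan**, bounded by leaves $(x,z_k)$ with $z_k\to x'$ as $k\to\infty$. The stabilizer of the axis shifts both fans. A compact geodesic segment transverse to the lamination crosses finitely many axes. Apart from tails of their fans, it crosses finitely many triangles.

Ordering the endpoints $(x,y)$ of a leaf coorients it towards the points $z$ for which $(x,y,z)$ is cyclically ordered. A **frame of the cooriented leaf** is a frame of $(\xi(x),\xi(y))$ with these flags $\xi(z)$ ahead. The flags of the opposite arc are then behind it.

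A **shadow of a leaf** is a map $g\mapsto g^0\in G^0$, defined on the frames of both coorientations, such that
$$(g\ell)^0=g^0\ell^0\quad(\ell\in L^+),\qquad (g\omega)^0=g^0\omega .$$
Any two shadows of a leaf differ by left multiplication by a unique element of $G^0$.

### 5.2. Gluing

**Proposition 5.1.** *There are shadows of all leaves and a Hitchin representation $\rho^0\colon\Gamma\to G^0$ with the following properties.*

1. *$(\rho(\gamma)g)^0=\rho^0(\gamma)g^0$ for all $\gamma\in\Gamma$ and all frames $g$ of leaves.*
2. *If $g$ is a frame of a cooriented leaf for $\rho$, then $g^0$ is a frame of it for $\rho^0$.*
3. *Suppose a geodesic crosses a leaf $e$ and later a leaf $e'$, both cooriented in its direction, with frames $g$ and $g'$. Then $g^{-1}g'\succeq(g^0)^{-1}g'^0$.*

*Moreover $L_{\rho^0}(c)=L_\rho(c)$.*

*Proof. Pieces.* Apply Theorem 4.1 to one triangle in each $\Gamma$-orbit, and transfer the result to the other triangles by $\rho$. This is well defined because $\Gamma$ acts freely on triangles. Each triangle now carries shadows of its three sides, up to a common left translation. Inside a piece we normalize these translations along the tree of triangles, so that adjacent triangles agree on their common leaf.

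*Axes.* Take an axis $(x,x')$ with frame $g$, and one of its fans. Let $g_k\in gU$ be the frame of the leaf $(x,z_k)$. Since $\xi(z_k)\to\xi(x')$, we have $g_k\to g$.

Suppose first that the coorientation of these leaves points towards the axis. Then $y_k=g_k^{-1}g_{k+1}$ lies in $U_{>0}$ and dominates $y_k^0=(g_k^0)^{-1}g_{k+1}^0$. By Lemma 3.2, $y_k^0$ is unipotent, so it lies in the positive semigroup of $G^0$.

The matrices $y_0^0\cdots y_{k-1}^0$ therefore have nondecreasing entries. They are bounded, because they are dominated by the convergent sequence $g_0^{-1}g_k$. So $g_k^0$ converges, and we put $g^0=\lim g_k^0$.

If the coorientation points away from the axis, apply the same argument to $y_k=g_{k+1}^{-1}g_k$, with the products in the opposite order. In both cases we obtain a shadow of the axis from the given side.

Now normalize along the tree of pieces, so that the two shadows of each axis agree. The resulting system of shadows is unique up to one left translation. For $\gamma\in\Gamma$, the system $g\mapsto(\rho(\gamma)g)^0$ satisfies the same defining conditions. It is therefore the translate of the original system by a unique element $\rho^0(\gamma)$. This defines a homomorphism satisfying property 1. Property 3 follows from Theorem 4.1 by taking products, transposes and limits.

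*Positivity.* For an endpoint $x$ of an axis, set $\xi^0(x)=g^0F_+$, where $g$ is a frame of any leaf with first endpoint $x$. By construction this is well defined and equivariant.

Each triangle of the lamination has positive image under $\xi^0$. So does each truncated fan $(x,z_k,x')$, because the infinite product of the $y_j^0$, $j\ge k$, is positive by (P1). Adjacent triangles of either kind lie on opposite sides of the shadow frames of their common leaf.

By truncating fans at large $k$, we can include any finite set of endpoints among the vertices of a polygon tiled by such triangles. So $\xi^0$ is positive by (P5), and $\rho^0$ is Hitchin by (P4).

Finally, let $\gamma$ generate the stabilizer of an axis with frame $g$, in the forward direction. Then $\rho(\gamma)g=g\ell$ and $\rho^0(\gamma)g^0=g^0\ell^0$ for some $\ell\in L^+$. Since $F_+$ is attracting for $\ell$, its diagonal entries satisfy $h_r>\dots>h_1>1$, and $h_r$ is its spectral radius. Hence $L_{\rho^0}(c)=L_\rho(c)$.

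It also follows that $\xi^0$ sends the two endpoints of the axis to the attracting and repelling flags of $\rho^0(\gamma)$. So $\xi^0$ is the restriction of the limit map of $\rho^0$, which gives property 2. ∎

We call $\rho^0$ the **shadow of $\rho$ along $c$**, and write $\xi^0$ for its full limit map.

## 6. Length spectra

### 6.1. A monotone quantity

Fix a geodesic from $a$ to $b$. Choose nonzero vectors $\hat b\in\xi(b)^{(1)}$ and $\hat a\in\xi^0(a)^{(1)}$. Let $e$ be a leaf crossed by the geodesic, cooriented in its direction, with frame $g$. By Lemma 3.2(3), for suitable signs the vectors
$$\zeta_e=\pm g^{-1}\hat b,\qquad \eta_e=\pm\,\omega(g^0)^{-1}\hat a$$
lie in the interiors of $K$ and $K^0$ respectively. Put
$$\Phi(e)=(\eta_e,N\zeta_e)>0 .$$
This does not depend on the frame. If $e$ has endpoints $x,y$, put
$$E(e)=\xi(x)^{(r)}+\xi(y)^{(r)}+\xi(b)^{(1)} .$$
This subspace has signature $(p,p-1)$, because the $W$-component of $\zeta_e$ is timelike.

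**Lemma 6.1.** *If the geodesic crosses $e$ before $e'$, then $\Phi(e)\ge\Phi(e')$. Equality implies $E(e)=E(e')$.*

*Proof.* Let $T\succeq T^0$ be the matrices in Proposition 5.1(3). Then $\zeta_e=T\zeta_{e'}$ and $\eta_{e'}=(T^0)^t\eta_e$. Write $\zeta_{e'}=\sum_k\zeta_k$ as the sum of its $2r+1$ block components. By (1),
$$N\zeta_e\ \ge\ \sum_kN(T\zeta_k)\ \ge\ T^0N\zeta_{e'} .$$
Pairing with $\eta_e$ gives $\Phi(e)\ge\Phi(e')$.

All coordinates of $\eta_e$ are positive, so equality forces equality in the first step. Then the $W$-component of each $T\zeta_k$ is a multiple of that of $\zeta_e$. This says that $g'\zeta_k\in E(e)$. The vectors $g'\zeta_k$ span $E(e')$, so the two subspaces agree. ∎

**Lemma 6.2.** *Suppose the geodesic crosses, in order, a leaf $e$ in one fan of an axis, that axis, and a leaf $e'$ in its other fan. If $\Phi(e)=\Phi(e')$, then $\rho$ lies in the Hitchin locus.*

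*Proof.* By Lemma 6.1, all leaves between $e$ and $e'$ have the same subspace $E$.

For a triangle $\tau$, let $E(\tau)$ be the span of the three $r$-planes at its vertices. By Lemma 3.2(3) it has dimension at least $2r+1$. Hence $E(\tau)=E$ for all triangles sufficiently deep in the two fans. The stabilizer of the axis shifts the fans, so it preserves $E$. Thus $E(\tau)=E$ throughout both fans.

By equivariance, $E(\tau)$ is constant on the two fans of every axis. Two adjacent triangles always belong to a common fan. So $E(\tau)$ is constant on each piece, and it does not change across an axis. Therefore $E$ is $\Gamma$-invariant. ∎

### 6.2. Domination

**Theorem 6.3.** *The shadow $\rho^0$ along $c$ satisfies $L_\rho\ge L_{\rho^0}$, with equality on $c$. If $\rho$ is not in the Hitchin locus, then for every sufficiently small $\theta>0$ there is $\delta>0$ such that*
$$L_\rho(\gamma)\ge L_{\rho^0}(\gamma)+\delta\, i_\theta(\gamma,c)\qquad\text{for all }\gamma\ne1 .$$
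*Here $i_\theta(\gamma,c)$ counts the crossings of the closed geodesic $\gamma$ with $c$ at angle at least $\theta$.*

*Proof.* If the geodesic of $\gamma$ crosses no leaf, then $\gamma$ is conjugate to a power of $c$, and the two lengths agree.

Otherwise take $(a,b)=(\gamma^-,\gamma^+)$ and a leaf $e$ crossed by this geodesic. We have
$$\rho(\gamma)^{-1}\hat b=\pm \exp(-L_\rho(\gamma))\,\hat b,\qquad \rho^0(\gamma)^{-1}\hat a=\pm \exp(L_{\rho^0}(\gamma))\,\hat a .$$
So Proposition 5.1(1) and Lemma 6.1 give
$$L_\rho(\gamma)-L_{\rho^0}(\gamma)=\log\frac{\Phi(e)}{\Phi(\gamma e)}\ \ge\ 0.\tag{4}$$

Now suppose $\rho$ is not in the Hitchin locus. Fix an axis and a closed fundamental segment on it. The oriented geodesics crossing this segment at angle at least $\theta$ form a compact set. All of them cross two fixed leaves, chosen sufficiently deep in the two fans.

The drop of $\log\Phi$ between these two leaves is independent of the scaling of $\hat a,\hat b$ and continuous in $(a,b)$. It is positive by Lemma 6.2, so it is at least some $\delta>0$. By equivariance the same bound holds for all translates.

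Every crossing counted by $i_\theta(\gamma,c)$ therefore gives a subsegment of the geodesic of $\gamma$ on which $\log\Phi$ drops by at least $\delta$. On this subsegment the geodesic cuts off the forward endpoint of the axis in every triangle it meets. Subsegments belonging to different axes thus do not overlap. Summing over one period in (4) proves the claim. ∎

### 6.3. Uniform domination

To combine several shadows we use the following results.

**Theorem 6.4** (Gupta [Gu]). *In Bonahon–Dreyer coordinates, the Hitchin component of $\mathrm{PSL}_n(\mathbb R)$ is a convex set on which the Hilbert length of every closed curve is convex. For $n=2p-1$, every Hitchin representation dominates, in Hilbert length, a Hitchin representation into $\mathrm{SO}(p,p-1)$.*

**Theorem 6.5.** *If $\rho$ is not in the Hitchin locus, there are a Hitchin representation $\sigma\colon\Gamma\to\mathrm{SO}(p,p-1)$ and $\lambda>1$ with $L_\rho\ge\lambda L_\sigma$.*

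*Proof.* Choose simple closed geodesics $c_1,\dots,c_m$ which fill $S$, and let $\rho_j^0$ be the shadow along $c_j$. Every complete geodesic crosses some $c_j$ transversally. By compactness of the unit tangent bundle, there are $\theta,R>0$ such that every open geodesic segment of length $R$ crosses some $c_j$ at angle at least $\theta$. Hence
$$\sum_ji_\theta(\gamma,c_j)\ge \operatorname{length}(\gamma)/R .$$

Since $\Gamma$ acts cocompactly on $\mathbb H^2$, $L_\rho$ is at most a constant multiple of hyperbolic length. Averaging the inequalities of Theorem 6.3 thus gives some $\varepsilon\in(0,1)$ with
$$\frac1m\sum_jL_{\rho_j^0}\le(1-\varepsilon)L_\rho .$$
By Theorem 6.4, the barycenter of the $\rho_j^0$ in Bonahon–Dreyer coordinates has Hilbert lengths at most this average. It dominates a Hitchin representation $\sigma$ into $\mathrm{SO}(p,p-1)$. Take $\lambda=(1-\varepsilon)^{-1}$. ∎

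## 7. Examples and consequences

**Example 7.1 (The Hitchin locus).** Suppose $\rho$ preserves a subspace $E$ of signature $(p,p-1)$. Since $E^\perp$ is definite, all attracting flags lie in $E$, and hence so do all limit flags. We may then use frames with $gV^0=E$. In Theorem 4.1 this gives $v=v^0$, so each triangle is its own shadow. Therefore $\rho^0=\rho|_E$. In particular $\rho|_E$ is Hitchin.

**Example 7.2 (Bending).** Start with a Hitchin representation $\sigma$ on $V^0$, extended trivially to $V$. The holonomy of $c$ acts trivially on the middle block of its frame. So we may bend along $c$ by an element of $\mathrm{SO}_0(W)$ which moves $e_0$. The result remains Θ-positive [GLW, BP], and its shadow along $c$ is $\sigma$. By Theorem 6.3, bending strictly lengthens every curve that crosses $c$.

Define the entropy
$$h(\rho)=\limsup_{R\to\infty}\frac1R\log\#\{[\gamma]:L_\rho(\gamma)\le R\}.$$
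Potrie and Sambarino [PS] proved that a Hitchin representation into $\mathrm{PSL}_n(\mathbb R)$ has Hilbert entropy at most $2/(n-1)$. Equality holds exactly for Fuchsian representations composed with the irreducible representation of $\mathrm{PSL}_2(\mathbb R)$. Combining this with Theorem 6.5 and Example 7.1 gives the following.

**Corollary 7.3.** *Every Θ-positive representation into $\mathrm{PO}(p,q)$ satisfies $h(\rho)\le1/(p-1)$. Equality holds exactly when $\rho$ preserves a subspace of signature $(p,p-1)$ on which it is an irreducible Fuchsian representation.*

Entropy bounds for these representations were obtained by dynamical methods in [PSW], and we claim no priority for the inequality. The next consequence follows directly from Theorem 6.5 and Example 7.1.

**Corollary 7.4.** *Let $\gamma_1,\dots,\gamma_m$ be nontrivial elements of $\Gamma$ and let $t_1,\dots,t_m>0$. The infimum of $\sum t_jL_\rho(\gamma_j)$ over Θ-positive representations into $\mathrm{PO}(p,q)$ equals its infimum over Hitchin representations into $\mathrm{SO}(p,p-1)$. Every minimizer lies in the Hitchin locus.*

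*Remark.* Our results concern the top eigenvalue. We do not know whether the same shadow is dominated in the higher exterior powers. We also do not treat the exceptional Θ-positive structures of type $G_2$.
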